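# Annuli are a divergence: a short proof of the invariance of the second-order Chekanov–Eliashberg algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dukic extended the Chekanov–Eliashberg algebra of a Legendrian knot by counting annuli and discs with two positive punctures, and proved invariance for front resolutions. We show that, up to a tame automorphism, the annulus count and the string-topological correction add up to the noncommutative divergence of her bracket. Invariance becomes a statement about discs, which we prove by following one cyclic polynomial through the Reidemeister moves. The proof includes all signs and applies to every generic Lagrangian projection.

## 1. Introduction

Chekanov [Ch] associated a dga $(A,\partial)$ to a Legendrian knot in $\mathbb R^3$ and proved its invariance up to stable tame isomorphism. Signs were added in [ENS]. Ng [N2] included discs with several positive punctures and proved invariance under a restricted class of isotopies. He later obtained an invariant Poisson bracket on commutative contact homology [N3].

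Dukic [D] included annuli. She defined a *second-order dga* $(\mathcal A(\Lambda),d_\Lambda,\{\cdot,\cdot\})$ and proved that front resolutions of Legendrian isotopic knots give stable tame equivalent structures [D, Theorem 1.1]. To my knowledge hers is the only existing proof. We prove the following.

**Theorem 1.** *Let $\Lambda_0,\Lambda_1$ be generic oriented Legendrian knots, with arbitrary base points. If they are Legendrian isotopic, their second-order dgas are stable tame equivalent. In particular, $H_*(\mathcal A(\Lambda_0),d_{\Lambda_0})\cong H_*(\mathcal A(\Lambda_1),d_{\Lambda_1})$.*

A front resolution is Legendrian isotopic to the original knot [N1], so this contains Dukic's theorem and removes its restriction on the diagrams. The main new ingredient is Theorem 5, which says that after an explicit tame automorphism
$$d_\Lambda(v)=\partial v+\hbar\operatorname{div}\{v,-\}.$$

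With this formula, annuli are examined once, on a fixed diagram, and never during an isotopy. The following parts of the original proof are no longer needed:

- index-one annuli, nodal annuli and the corrected loop coproduct;
- the wall-crossing at annuli of index $-1$;
- the case analysis of annuli under Reidemeister moves;
- the reduction to "admissible" moves;
- the induction over pairs of generators.

We use no invariance theorem and no lemma of [D]. The identity $d_\Lambda^2=0$ is proved along the way.

**Credit.** The divergence formula is modelled on the description of Turaev's loop operations by Alekseev–Kawazumi–Kuno–Naef [AKKN]. The calculus in §3 is a graded version of theirs and of Taniguchi's [T]. Double brackets are due to Van den Bergh [VdB], and the symplectic calculus of cyclic words to Kontsevich [K]. The term $S$ in §5 has the form of the Fock–Rosly bivector [FR]. The slit and neck arguments and the change of generators in §6.3 are Chekanov's. Their extension to several positive corners, and the master equation, are Ng's [N2]. The obstruction function is Avdek's [Av]. Its limits (Lemma 4) were determined in [D], and we give a shorter proof.

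## 2. The invariant

This section restates the definitions of [D, §§2.4, 4.1, 4.2, 5.1] in notation that follows the Koszul sign rule. Commutators and derivations are graded.

### 2.1. Second-order dgas

Let $A=\mathbb Q\langle q_1,\dots,q_n,t^{\pm1}\rangle$ be graded, with $t$ even. The letters $s,s'$ range over the *generators* $q_1,\dots,q_n,t$. Put
$$\operatorname{tr}A=A/[A,A],\qquad M=\operatorname{tr}A\otimes A,\qquad \mathcal A=A\oplus\hbar M.$$
Here $|\hbar|=-1$ and $\hbar^2=0$, and both $\hbar$ and traces are graded central.

We write Dukic's $\hbar(x\otimes y)$ as $\hbar\operatorname{tr}(y)\,x$. We write her $x\otimes y\in A\otimes A$ as $y\xi x$, where $\xi$ is a new letter of degree $0$, killed by all derivations. Put $\kappa(y\xi x)=\operatorname{tr}(y)\,x$.

A *double derivation* is a derivation $\theta:A\to A\xi A$. These form a bimodule: if $\theta(w)=\sum y\xi x$, then
$$(v\cdot\theta)(w)=\sum(-1)^{|v||y|}y\xi vx,\qquad(\theta\cdot v)(w)=\sum(-1)^{|v|(|w|+|x|)}yv\xi x.\tag{1}$$
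A *bracket* is a derivation $v\mapsto B_v$ from $A$ to this bimodule. It is freely determined by the values $B_s(s')$. Dukic's antibrackets are the brackets of degree $0$, with $\{v,w\}=B_v(w)$.

A derivation $Y$ of $A$ acts on brackets by
$$(L_YB)_v=[Y,B_v]-(-1)^{|Y||B|}B_{Yv},$$
and $[L_Y,L_{Y'}]=L_{[Y,Y']}$. We write $D=L_\partial$.

A *$B$-derivation* is a linear map $\mu:A\to M$ of degree $|B|$ with
$$\mu(vw)=\mu(v)w+(-1)^{|B||v|}v\mu(w)+\kappa B_v(w).$$
It is determined by its values on generators.

A *second-order dga* is a triple $(\partial,B,\mu)$. Here $\partial$ is a differential on $A$, $B$ is a bracket of degree $0$ with $DB=0$, and $\mu$ is a $B$-derivation with $[\partial,\mu]=0$. The differential on $\mathcal A$ is $d=\partial+\hbar\mu$.

We need two kinds of tame isomorphism.

**(T1)** Elementary changes of generators: $q_i\mapsto\pm q_i+w$ with $w\in A$ not containing $q_i$, or $q_i\mapsto t^{\pm1}q_i$, or $q_i\mapsto q_it^{\pm1}$.

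**(T2)** Maps $1+\hbar\nu$, where $\nu$ is a $K$-derivation for a bracket $K$ of degree $1$. Such a map is an isomorphism
$$(\partial,B,\mu)\longrightarrow(\partial,\ B+DK,\ \mu+[\partial,\nu]).$$
It is tame if $\nu(t)=0$, $K_t(t)=0$, and no $\nu(q_i)$ contains $q_i$. Indeed, the pairs $(\nu,K)$ add under composition, so the map is a product of elementary ones, each with a single nonzero value $\nu(q_i)$ or $K_s(s')$. One of $s,s'$ may be $t$. The definition in [D] displays only pairs of chords, but the proof in [D, §5.5] uses these pairs too.

A *stabilization* adjoins generators $a,b$ with $\partial a=b$ and $\mu(a)=\mu(b)=0$, and with all brackets involving $a$ or $b$ equal to zero. Two structures are *stable tame equivalent* if they have tame isomorphic iterated stabilizations. Tame isomorphisms extend to stabilizations by the identity, so this relation is transitive.

On a stabilization, let $h$ be the derivation that sends $b$ to $a$ and kills the other generators. Then
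$$[\partial,h]=k\quad\text{on words with $k$ letters from }\{a,b\}.\tag{2}$$
The complex $(\mathcal A,d)$ splits according to $k$. For $k>0$, (2) shows that both the subcomplex $\hbar M$ and the quotient $A$ are acyclic. Hence stable tame equivalence preserves homology.

### 2.2. Polygons

Cut $\Lambda$ at its base point and identify it with $[0,1]$, respecting the orientation. Let $P_i$ and $Q_i$ be the upper and lower ends of the chord $q_i$, and let $\ell(q_i)$ be its length. We regard each generator $s$ as a jump from $P_s$ to $Q_s$, where $P_t=1$ and $Q_t=0$. The reverse jumps are $p_i$ and $t^{-1}$. The degrees are $|q_i|=\mu_{CZ}(q_i)$, $|p_i|=-1-|q_i|$ and $|t|=-2\operatorname{rot}\Lambda$.

A *polygon* is an orientation-preserving immersion of a disc or annulus in the plane, with boundary on the Lagrangian projection and with each corner covering one quadrant. Each boundary component, read from a starting point, spells a word in these jumps. The corners $p_i$ are called *positive*. The *direction* of a boundary arc is $+1$ if it follows the orientation of $\Lambda$, and $-1$ otherwise.

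We use three standard facts [Ch, ENS, N2].

- A letter is even exactly when the directions before and after it agree. In particular $(-1)^{|q_i|}$ is the sign of the crossing.
- The boundary words have total degree $-2$ for a disc and $0$ for an annulus.
- The area of a polygon is the total length of its positive corners minus that of its other corners.

So every polygon has a positive corner, and only finitely many have a given number of positive corners.

At each crossing, the quadrant between the incoming half of the overstrand and the outgoing half of the understrand has sign $-1$. The other three have sign $+1$. Let $\sigma(u)$ be the product of the corner signs of $u$. If a half-strand leaves a crossing in direction $\gamma$, then the signs of the two quadrants beside it have product
$$\gamma\ \text{ on the overstrand},\qquad-\gamma\ \text{ on the understrand}.\tag{3}$$
Opposite quadrants have opposite signs exactly when their letter is even.

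A *slit polygon* is defined like a polygon, with one exceptional boundary point. There the boundary either doubles back at a simple branch point, the *tip*, or has a corner covering three quadrants. The position of the tip is a local coordinate on the space of slit polygons. The *standard orientation* of this space is $\sigma$ times the motion of the tip along the orientation of $\Lambda$.

### 2.3. Dukic's structure $(\partial,B_\Lambda,\mu_\Lambda)$

Let $\epsilon$ denote the direction at the start of a word. Put $\partial t=0$ and $\partial q_j=\sum\epsilon\,\sigma(u)\,w$, summed over discs $u$ with word $wp_j$ and $w\in A$.

The bracket is $B_\Lambda=B^{\rm disc}+B^{\rm str}$. The first term vanishes if either entry is $t$, and
$$B^{\rm disc}_{q_i}(q_j)=\sum(-1)^{|p_i||y|}\epsilon\,\sigma(u)\,y\xi x.\tag{4}$$
This sum runs over discs with exactly two positive corners, taken in order, and with word $yp_ixp_j$.

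Let $\chi(R,R')$ be $1,\frac12,0$ according as $R>R'$, $R=R'$, $R<R'$. Dukic's formulas for $d_f(s,s')$ combine into
$$\begin{aligned}B^{\rm str}_s(s')&=E_s(P_{s'})\,s'-(-1)^{|s||s'|}s'\,E_s(Q_{s'}),\\ E_s(R)&=\chi(R,P_s)\,s\xi-\chi(R,Q_s)\,\xi s.\end{aligned}\tag{5}$$

On generators, $\mu_\Lambda=\mu^{\rm str}+\mu^{\rm ann}$. Put $I_s(R)=\chi(R,Q_s)-\chi(R,P_s)$. Her formulas for $d_f(s)$ read
$$\begin{aligned}\mu^{\rm str}(t)&=(\operatorname{tb}\Lambda+1)\operatorname{tr}(1)\,t,\\ \mu^{\rm str}(q_i)&=\big(\tfrac12+(-1)^{|q_i|}I_i(Q_i)+l_i\big)\operatorname{tr}(1)\,q_i-\chi(Q_i,P_i)\operatorname{tr}(q_i),\\ l_i&=\tfrac12\sum_{j\ne i}(-1)^{|q_j|}\big(I_i(P_j)+I_i(Q_j)\big).\end{aligned}\tag{6}$$

Finally, $\mu^{\rm ann}(t)=0$, and $\mu^{\rm ann}(q_i)$ counts index-zero holomorphic annuli in the symplectization with one positive puncture, at $q_i$. Their signs are defined through the following planar description (see [ENS, §7] and [Av]).

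Take a slit annulus whose only positive corner is $p_i$. Call the boundary component containing $p_i$ *outer*, and the other *inner*. Pull back the coordinates $\mathsf x,\mathsf y$ and the complex structure $j$ from the plane, and extend the height $\mathsf z$ harmonically from the boundary. The Cauchy–Riemann equation asks for a primitive of $(d\mathsf z-\mathsf y\,d\mathsf x)\circ j$. So the annulus lifts exactly when the period
$$\Omega=\oint(d\mathsf z-\mathsf y\,d\mathsf x)\circ j$$
vanishes. The loop is oriented like the outer boundary. The index-zero annuli are these lifts.

Let the boundary words be $w_1p_i$ and $w_2$. Dukic's orientation of the space of slit annuli is the standard one, multiplied by the starting direction of the boundary component *without* the tip. A zero of $\Omega$ contributes $\operatorname{tr}(w_2)\,w_1$ to $\mu^{\rm ann}(q_i)$ if $\Omega$ increases through it, and the negative of this otherwise.

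*Generic* means that the projection has only transverse double points, that $\Omega$ is transverse to $0$ on slit annuli, and that $\Omega\neq0$ on unslit annuli with one positive corner.

## 3. The divergence

Put $A_\xi=A\langle\xi\rangle$. Its one-forms, with $\mathrm d\xi=0$, form a free $A_\xi\otimes A_\xi^{\rm op}$-module with basis $\mathrm ds$. A derivation $X$ acts on them by the Lie derivative $L_X$. It also acts by the operator $\nabla_X$ that differentiates the coefficients in this basis. The difference is a module map, so it has a supertrace
$$\operatorname{Div}X=\operatorname{str}(L_X-\nabla_X)\in\operatorname{tr}A_\xi\otimes\operatorname{tr}A_\xi.$$
Both $L$ and $\nabla$ preserve commutators. The supertrace kills commutators of module maps, and $\operatorname{str}[\nabla_X,\cdot\,]=X\operatorname{str}(\cdot)$. Hence
$$\operatorname{Div}[X,Y]=X\operatorname{Div}Y-(-1)^{|X||Y|}\,Y\operatorname{Div}X.\tag{7}$$

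For a double derivation $\theta$, let $\operatorname{div}\theta$ be the component of $\operatorname{Div}\theta$ in $\operatorname{tr}A\otimes\operatorname{tr}(\xi A)\cong M$. Explicitly, one sums over all generators $s$ and all occurrences of $s$ in $\theta(s)$ to the left of $\xi$:
$$y'\,s\,y''\xi x\ \longmapsto\ (-1)^{|s|(|y''|+|x|+1)+|y''||x|}\operatorname{tr}(y')\,xy''.\tag{8}$$
A factor $t^{-1}$ counts as the occurrence $-t^{-1}\,t\,t^{-1}$. For a bracket $B$, define
$$\mu_B(v)=\operatorname{div}B_v.$$

Given positive weights $\ell(q_i)$, extend them additively to words, with $t$ and $\xi$ of weight $0$. Call a bracket $K$ *filtered* if all monomials of $K_s(s')$ have weight at most $\ell(s)+\ell(s')$.

**Proposition 2.** *Let $\partial$ be a differential with $\partial t=0$ such that no $\partial q_i$ contains $q_i$.*

*(a) For every bracket $B$, the map $\mu_B$ is a $B$-derivation and $\mu_{DB}=[\partial,\mu_B]$. So if $|B|=0$ and $DB=0$, then $(\partial,B,\mu_B)$ is a second-order dga. This construction commutes with stabilization.*

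*(b) The map $\mu_B$ is unaffected by a change of generators $q_i\mapsto\pm q_i+w$. If $B_s(t)=[s,\xi]\,t$ for all $s$, it is unaffected by all changes (T1).*

*(c) If $K$ is filtered of degree $1$, then $(\partial,B,\mu_B)$ and $(\partial,B+DK,\mu_{B+DK})$ are tame isomorphic.*

*Proof.* (a) Substituting (1) into (8) gives
$$\operatorname{div}(v\cdot\theta)=v\operatorname{div}\theta,\qquad\operatorname{div}(\theta\cdot v)=(\operatorname{div}\theta)\,v+\kappa\theta(v).$$
The last term comes from the new occurrences $v=v'sv''$. Paired with a term $y\xi x$ of $\theta(s)$, each contributes $(-1)^{|v'|(|s|+|x|)}\operatorname{tr}(yv')\,xv''$ to both sides. Applying these identities to $B_{vw}=B_v\cdot w+(-1)^{|B||v|}v\cdot B_w$ shows that $\mu_B$ is a $B$-derivation.

The hypothesis gives $\operatorname{Div}\partial=0$. By (7), $\operatorname{div}[\partial,B_v]=\partial\operatorname{div}B_v$, so $\mu_{DB}=[\partial,\mu_B]$. A stabilization adds no terms to (8) on generators.

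(b) Replace $q_i$ by $q_i'$, and let $\nabla'$ belong to the new basis. Then $\operatorname{Div}X$ changes by $\operatorname{str}(\nabla_X-\nabla'_X)$. This operator kills every new basis element except $\mathrm dq_i'$. So the change is, up to sign, the class of the coefficient of $\mathrm dq_i'$ in $\nabla_X\mathrm dq_i'$.

For $q_i'=\pm q_i+w$ that coefficient is zero. In the other cases its class is $\pm\operatorname{tr}(X(t)t^{-1})\otimes\operatorname{tr}(1)$, possibly with the factors exchanged. For $X=B_s$ this vanishes, since $\operatorname{tr}[s,\xi]=0$. Thus the two $B$-derivations agree on generators.

(c) By (a), it suffices to check that $1+\hbar\mu_K$ meets the conditions of (T2). The monomials of $\mu_K(s)$ have weight at most $\ell(s)$ and parity opposite to $s$. A monomial of $\mu_K(q_i)$ containing $q_i$ could contain no further chord, so it would have the wrong parity. Likewise $\mu_K(t)$ and $K_t(t)$ are odd and contain no chords, so they vanish. ∎

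## 4. Annuli are a divergence

**Lemma 3.** *The slit discs with at most two positive corners, and the slit annuli with one, form finitely many intervals. The standard orientation is continuous along each. The ends and their boundary signs are as follows.*

*(A) One or two polygons, with a chosen corner $q_j$ and a chosen corner $p_j$, which glue to a surface of the given type. Let $\alpha$ be the direction before $q_j$ and $\beta$ the direction after $p_j$. The sign is $\alpha\beta\sigma$, where $\sigma$ is the product of all corner signs, including the chosen two. The tip lies on the overstrand exactly when $\alpha\ne\beta$.*

*(B) A disc $u$ with one positive corner, and a point where its boundary runs straight through $P_j$ or $Q_j$. The slit disc has the word of $u$ with $q_jp_j$, respectively $p_jq_j$, inserted there. The sign is $\sigma(u)$, respectively $-\sigma(u)$.*

*Proof.* Advance the tip. It follows the finite graph formed by the preimage of the diagram and uses no edge twice. So it reaches the boundary, transversally and at a crossing. Cutting there creates corners $q_j$ and $p_j$. Conversely, two such corners occupy adjacent quadrants and can be glued along a short piece of their common half-strand. This gives (A).

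Now retract the tip, zipping the two sides of the slit together until one of them reaches a corner. If both do so at once, the slit disappears together with one positive corner. What remains must have a positive corner, so this is (B). Otherwise we obtain a three-quadrant corner, from which a slit can be cut along either strand.

At an end of either type, the corners $q_j,p_j$ flank a half-strand. The tip moves along it towards the crossing, in direction $-\gamma$. By (3), the boundary sign is $-\sigma$ on the overstrand and $+\sigma$ on the understrand, where $\sigma$ is computed on the limit. These are the stated signs.

At a three-quadrant corner, compute a product $\sigma_0$ of corner signs using the middle quadrant. By (3), lengthening the slit has sign $\sigma_0$ on the overstrand and $-\sigma_0$ on the understrand. So the orientation is continuous. ∎

An end of an interval of annuli has type (A). It consists either of a disc and an annulus $u_0$ (a *split* end), or of one disc glued to itself.

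**Lemma 4.** *At a split end, $\Omega\to\Omega(u_0)$. At any other end, $\Omega\to+\infty$ if the inner boundary runs along the overstrand at the glued crossing, and $\Omega\to-\infty$ otherwise.*

*Proof.* Uniformize the annulus as $(\mathbb R/c\mathbb Z)\times[0,1]$, with coordinates $(\rho,\tau)$ and outer boundary $\tau=0$. Then $\tau$ is harmonic and has energy $c$. The form $\mathsf y\,d\mathsf x\circ j=-\mathsf y\,d\mathsf y$ is exact, so $\Omega=\int\partial_\tau\mathsf z\,d\rho$ over any interior circle $\tau=\text{const}$. Integrating in $\tau$ gives
$$\Omega=\int_{\rm inner}\mathsf z\,d\rho-\int_{\rm outer}\mathsf z\,d\rho.\tag{9}$$
Each boundary component has $d\rho$-mass $c$.

Let $O$ be a small neighbourhood of the point where the tip meets the boundary. Outside $O$ the surfaces are eventually constant. By Schwarz reflection and normal families, $\tau$ and the boundary measure $d\rho$ converge there. The limit of $\tau$ is the unique bounded harmonic function on the limiting polygons with the inherited boundary values $0$ and $1$.

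At a split end, the limit is constant on the disc and is the function $\tau$ of $u_0$ on the annulus. One boundary component misses $O$, and measuring $c$ on it gives $c\to c(u_0)$. So the mass in $O$ tends to the corresponding mass for $u_0$, which is small when $O$ is small. Now (9) gives $\Omega\to\Omega(u_0)$. The same argument shows that $\Omega$ is continuous along each interval.

At any other end, the limiting boundary values jump at the glued corners. The limit therefore has infinite energy, and $c\to\infty$ by Fatou's lemma. All but a bounded part of the mass of each component lies in $O$. There $\mathsf z$ is close to the height of $P_j$ on one component and to that of $Q_j$ on the other. Apply (9). ∎

Define a derivation $N:A\to M$ of degree $1$ by $N(t)=0$ and
$$N(q_i)=\sum_{\Omega(u_0)>0}\epsilon_1\epsilon_2\,\sigma(u_0)\operatorname{tr}(w_2)\,w_1.$$
The sum runs over unslit annuli with only positive corner $p_i$, words $w_1p_i$ and $w_2$, and starting directions $\epsilon_1,\epsilon_2$. Each $w_2$ is even. By the area formula, $N(q_i)$ does not contain $q_i$.

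**Theorem 5.** $\ \mu_\Lambda=\mu_{B_\Lambda}+[\partial,N]$.

*Proof.* Both sides are $B_\Lambda$-derivations, so it suffices to compare them on generators.

*The string part.* Applying (8) to (5) gives
$$\operatorname{div}B^{\rm str}_s=\Big(\tfrac12+\sum_{s'}(-1)^{|s'|}I_s(Q_{s'})\Big)\operatorname{tr}(1)\,s-\chi(Q_s,P_s)\operatorname{tr}(s).$$
The sum comes from the letter $s'$ in front of $E_s(Q_{s'})$. The other two terms come from the $s$ in $s\xi$ when $s'=s$.

For $s=t$ this is (6), because $\operatorname{tb}\Lambda=\sum_j(-1)^{|q_j|}$. For $s=q_i$ it is (6) provided that
$$\sum_{j\ne i}(-1)^{|q_j|}\big(I_i(P_j)-I_i(Q_j)\big)=0.$$
Up to sign, this sum is the intersection number of the two closed plane curves obtained by smoothing crossing $i$. So it vanishes.

*The annuli.* The signed number of zeros of $\Omega$ on an oriented interval is the signed number of ends at which $\Omega>0$.

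The split ends with $\Omega>0$ correspond to the terms of $(\partial N+N\partial)(q_i)$. By Lemma 3, such an end has sign $\alpha\beta\sigma$ times the starting direction of the untouched boundary component. The corresponding term has the same sign, because the Koszul sign converts the starting direction of the word containing $q_j$ into $\alpha$.

By Lemma 4, the other ends with $\Omega>0$ are the discs with word $y'q_jy''p_ixp_j$, glued at the displayed $q_j$ and $p_j$. These are exactly the occurrences counted by (8) in (4), and both give the monomial $\operatorname{tr}(y')\,xy''$.

It remains to compare their signs. The word of the disc starts in direction $\beta$.

- If $y'$ is even, then $\alpha=\beta$ and the tip is on the outer boundary. The end has sign $\beta\sigma$.
- If $y'$ is odd, the tip is on the inner boundary. The outer word starts in direction $(-1)^{|x|+|p_j|}\beta$, so the end has sign $(-1)^{|x|+|q_j|}\beta\sigma$.

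In both cases the sign is $(-1)^{|y'|(|x|+|q_j|)}\beta\sigma$. On the other hand, (4) and (8) give $\beta\sigma$ times $-1$ to the power
$$|p_i|(|y'|+|q_j|+|y''|)+|q_j|(|y''|+|x|+1)+|y''||x|.$$
Since $|p_i|\equiv|y'|+|y''|+|x|+1 \pmod 2$, this exponent reduces to $|y'|(|x|+|q_j|)$. Hence $\mu^{\rm ann}(s)=\operatorname{div}B_s^{\rm disc}+[\partial,N](s)$. ∎

For example, the left-handed trefoil of [D, §7] has the term $-q_2q_5\xi q_5q_3$ in $B_{q_1}(q_5)$ and the term $-q_3q_6q_2q_5\xi$ in $B_{q_1}(q_6)$. Formula (8) turns them into $\operatorname{tr}(q_2)q_5q_3+\operatorname{tr}(q_3)q_2q_5$, the two annuli found there.

From here on, only discs appear.

## 5. A potential for the bracket

Let $\hat A=A\langle p_s\rangle$, where $p_{q_i}=p_i$ and $p_t$ is a new letter of degree $-1-|t|$. For $W\in\operatorname{tr}\hat A$, define cyclic derivatives by $\mathrm dW=\sum_x\operatorname{tr}(W_x\,\mathrm dx)$. Thus $W_x$ is obtained by rotating each occurrence of $x$ to the end and deleting it. Define a derivation of degree $|W|+1$ by
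$$X_W(s)=W_{p_s},\qquad X_W(p_s)=-W_s.$$
It is characterized by $i_{X_W}\omega=\mathrm dW$, where $\omega=\sum\operatorname{tr}(\mathrm ds\,\mathrm dp_s)$. Cartan's formulas give, as usual [K],
$$[X_V,X_W]=X_{X_VW},\qquad X_VW=-(-1)^{(|V|+1)(|W|+1)}X_WV.\tag{10}$$
Any change of generators of $A$ has a *cotangent lift* to $\hat A$, linear in the $p_s$ and preserving $\sum\operatorname{tr}(p_s\,\mathrm ds)$. The lift preserves $\omega$, and therefore respects $W\mapsto X_W$.

For $v\in A$ put $\iota_v=-X_{\operatorname{tr}(\xi v)}$. In particular $\iota_s$ sends $p_s$ to $\xi$ and kills all other letters. If $W$ is quadratic in the $p$'s, put
$$B^W_v=(-1)^{|W||v|}\,\iota_vX_W|_A.$$
The Leibniz rule for $\mathrm dv$ shows that $B^W$ is a bracket, of degree $|W|+2$. This construction is also respected by cotangent lifts.

For a disc $u$ with word $w$, put $[u]=\epsilon\,\sigma(u)\operatorname{tr}(w)$. This does not depend on the starting point, since $w$ is even. Let
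$$H=\sum_u[u]=H_1+H_2+\cdots,$$
graded by the number of positive corners. A disc has no nontrivial automorphism, since an automorphism has a fixed point and is the identity near it. So derivatives of $H$ count discs with a chosen corner. In particular $X_{H_1}$ extends $\partial$ to $\hat A$, and we denote it by $\partial$ too.

Attach the odd elements $e_{P_s}=sp_s$ and $e_{Q_s}=-p_ss$ to the points $P_s,Q_s\in[0,1]$. With $R,R'$ ranging over these points, put
$$S=\tfrac12\sum_{R<R'}\operatorname{tr}(e_Re_{R'}),\qquad\Pi=H_2+S.$$
Then $\mathrm dS=\sum_R\operatorname{tr}(F(R)\,\mathrm de_R)$, where $F(R)=\sum_{R'}(\chi(R,R')-\frac12)e_{R'}$. So for any letter $x$ jumping from $R$ to $R'$,
$$X_S(x)=F(R)\,x-(-1)^{|x|}x\,F(R').\tag{11}$$
We have $\iota_sF(R)=E_s(R)-\frac12[s,\xi]$. Comparing with (4) and (5) gives
$$B_\Lambda=B^\Pi+\tfrac12U,\qquad U_v(w)=[[v,\xi],w].\tag{12}$$
The bracket $U$ is preserved by all automorphisms of $A$, and $DU=0$.

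**Proposition 6.** *We have $\partial H_1=0$ and $\partial\Pi=0$.*

*Proof.* By (10), $\partial S=X_SH_1$. By (11), $X_S$ inserts $F(\text{end})-F(\text{start})$ into each boundary arc between consecutive letters of a disc $u$. This difference is the direction of the arc times the sum of the $e_R$ along it, with endpoints weighted $\frac12$. The direction cancels against $\epsilon$ and the Koszul sign. The half-terms on the two sides of a letter $x$ cancel, because $e_Rx+xe_{R'}=0$. What remains is the signed sum of the cyclic words of the ends (B).

The terms of $\partial H_2$ are the ends (A) of slit discs with two positive corners. Differentiating a corner $q_j$ gives the sign $\alpha\beta\sigma$. Differentiating a corner $p_j$ gives $-\alpha'\beta'\sigma$, where $\alpha',\beta'$ are the other two directions at the glued corners. Exactly one of $q_j,p_j$ is odd, so $-\alpha'\beta'=\alpha\beta$.

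Thus $\partial\Pi$ is a signed sum over all ends of finitely many oriented intervals, and it vanishes. In the same way $\partial H_1$ is twice the corresponding sum for one positive corner. ∎

By (10) we get $\partial^2=0$ on $\hat A$. We also get $[\partial,\iota_v]=\iota_{\partial v}$ and $[\partial,X_W]=X_{\partial W}$, whence
$$DB^W=-B^{\partial W}.\tag{13}$$
So $DB_\Lambda=0$. Proposition 2(a) and Theorem 5 now give the following.

**Corollary 7.** *Dukic's triple is a second-order dga, and $1+\hbar N$ is a tame isomorphism to it from $(\partial,B_\Lambda,\mu_{B_\Lambda})$.*

## 6. Proof of Theorem 1

A generic Legendrian isotopy changes the projection by planar isotopies, triple point moves and double point moves [Ch]. We also move the base point, which can then be kept away from these moves.

By Corollary 7 and Proposition 2, it suffices to relate the pairs $(\partial,B_\Lambda)$ before and after each move by changes (T1), stabilizations, and additions of $DK$ with $K$ filtered. We write $\Lambda',H',S',\Pi'$ for the data after the move. For a letter $x$ at a crossing, $x^*$ denotes the reverse jump.

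### 6.1. The base point

Move the base point forward past the first chord endpoint $R$, and let $x$ be the letter starting at $R$. Define $\phi$ by
$$x\mapsto t^{-1}x,\qquad x^*\mapsto x^*t,\qquad p_t\mapsto p_t+t^{-1}e_R.$$
It preserves $\sum\operatorname{tr}(p_s\,\mathrm ds)$, so it is the cotangent lift of a change (T1). It converts old boundary words into new ones, so $\phi H=H'$.

With $e_0=-p_tt$ and $e_1=tp_t$, we have
$$\phi(e_0+e_R)=e_0,\qquad\phi(e_1)=e_R+e_1,\qquad\phi\operatorname{tr}(e_0e_R)=\operatorname{tr}(e_Re_1).$$
The other $e$'s are fixed, so $\phi S=S'$. Thus $\phi$ carries $(\partial,B_\Lambda)$ to $(\partial',B_{\Lambda'})$. The hypothesis $B_s(t)=[s,\xi]t$ of Proposition 2(b) holds by (5).

### 6.2. The triple point move

In this subsection only, replace each even $q_i$ by $-q_i$. The formulas then no longer distinguish $p$ from $q$:

- a corner has sign $-1$ exactly when both its directions are $-1$;
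- $e_R=-(-1)^{|x|}xx^*$ if $x$ starts at $R$;
- $X_W(x)=-(-1)^{|x|}W_{x^*}$.

Let side $k\in\mathbb Z/3$ of the small triangle have direction $\epsilon_k$ and be followed by the corner $x_k$. Let $\sigma$ be the product of the three corner signs. The triangle contributes $\Delta=\epsilon_1\sigma\operatorname{tr}(x_1x_2x_3)$ to $H$. The move turns the triangle through $180^\circ$. This reverses every $\epsilon_k$, and hence $\sigma$, so $\Delta$ is unchanged.

Put $G=\sigma\operatorname{tr}(x_3^*x_2^*x_1^*)$ and $X=X_G$. Then $X$ has degree $0$ and
$$Xx_k=-\epsilon_k\epsilon_{k+1}\sigma\,x_{k-1}^*x_{k+1}^*,$$
and $X$ kills all other letters. We claim that the automorphism $e^X$ satisfies
$$e^X(H+S)=H'+S'.\tag{14}$$

*The discs.* Straighten the three strands in a round neighbourhood of the triangle. Each sheet of a disc over this neighbourhood has locally convex boundary. Shortest paths in it are therefore straight, so it embeds as a convex set. The only such sets affected by the move are the triangle, the two quadrants labelled $x_k$ at each vertex, and a quadrant with the triangle cut off.

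The quadrant $x_k$ containing the triangle can be exchanged, in any disc, for its truncation. The truncation has corners $x_{k-1}^*x_{k+1}^*$, with directions $(\epsilon_k,-\epsilon_{k-1})$ and $(-\epsilon_{k-1},\epsilon_{k+1})$. So its sign is $\epsilon_k\epsilon_{k+1}\sigma$ times that of the quadrant.

Up to a common sign, this sheet thus contributes $x_k-Xx_k$ before the move and $x_k$ after it. Since $\sigma$ is reversed, the opposite quadrant contributes $x_k$ before and $x_k+Xx_k$ after. Therefore $e^X(H-\Delta)=H'-\Delta$.

*The string term.* The elements attached to the start and end of side $k$ are
$$f_k=\epsilon_{k-1}\epsilon_k\,x_{k-1}^*x_{k-1},\qquad g_k=-\epsilon_k\epsilon_{k+1}\,x_kx_k^*.$$
They satisfy $X(f_k+g_k)=0$. Write $S=S_0+S_1$, with $S_1=\frac12\sum\epsilon_k\operatorname{tr}(f_kg_k)$. Then $S_0$ involves $f_k,g_k$ only through $f_k+g_k$, so $XS_0=0$. The move exchanges the two ends of each side, so $S'=S_0-S_1$.

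Direct substitution gives
$$X\Delta=\epsilon_1\epsilon_2\epsilon_3\sum_k\operatorname{tr}(x_{k-1}^*x_{k-1}x_kx_k^*)=-2S_1.$$
Moreover $X^3\Delta=0$, because it is a multiple of the trace of the square of the odd word $x_3^*x_2^*x_1^*$. Hence
$$e^X(\Delta+S_1)=e^X(1-\tfrac12X)\Delta=(1+\tfrac12X)\Delta=\Delta-S_1.$$
This proves (14).

The three strands lie at different heights, so the triangle has one or two positive corners.

If it has two, then $G$ is linear in the $p$'s, and $e^X$ is the cotangent lift of a change $q_i\mapsto q_i\pm q_jq_k$. By (14) and (12), it carries $(\partial,B_\Lambda)$ to $(\partial',B_{\Lambda'})$.

If it has one, then $G$ is quadratic in the $p$'s. Now (14) gives $H_1'=H_1$ and $\Pi'=\Pi+X_GH_1=\Pi-\partial G$. By (13), $B_{\Lambda'}=B_\Lambda+DB^G$. The bracket $B^G$ is filtered for the chord lengths at the moment of the move, when the triangle has area zero.

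### 6.3. The double point move

Suppose the move removes two chords $a,b$, whose bigon contributes $\eta\operatorname{tr}(bp_a)$ to $H$, with $\eta=\pm1$. Let $q_i$ denote the other chords, and let $A'$ be the algebra of $\Lambda'$.

Use as weights the chord lengths at the moment of tangency, so that $\ell(a)=\ell(b)$. Every disc except the bigon keeps positive area at that moment. Hence $B_\Lambda$ and $B_{\Lambda'}$ are filtered. Also, apart from the bigon, a disc with one positive corner has only strictly shorter chords at its other corners. In particular $\partial a=\eta b+w$, where $w$ involves only chords shorter than $b$.

Let $\psi:\hat A\to\hat A'$ be the algebra map that fixes the letters of $\hat A'$ and kills
$$a,\quad p_b,\quad\partial a,\quad\partial p_b.$$
The last two conditions determine $\psi(b)$ and $\psi(p_a)$. The kernel is generated by these four elements, so it is preserved by $\partial$.

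**Step 1: $\partial'q_i=\psi\partial q_i$ and $\Pi'=\psi\Pi$.**

Near the move, a disc of $\Lambda'$ consists of sheets with at most one boundary arc, which persist through the move, and of necks between the two strands. Pinching a neck produces corners $b$ and $p_a$, in the quadrants opposite the bigon. A disc with a corner inside the bigon is the bigon itself. So the discs of $\Lambda'$ correspond to trees of discs of $\Lambda$ such that:

- no disc is the bigon or has a corner $a$ or $p_b$;
- the edges pair up all the corners $b$ and $p_a$.

Gluing $\operatorname{tr}(bY)$ to $\operatorname{tr}(Y'p_a)$ gives $-\eta\operatorname{tr}(Y'Y)$. Indeed, $b$ and $p_a$ have equal parity, so the two lost corners have the same product of signs as those of the bigon. The minus sign appears because the neck and the bigon traverse the overstrand in opposite directions.

The map $\psi$ performs these gluings. It replaces $b$ by $-\eta\sum Y'$ and $p_a$ by $-\eta\sum\psi(Y)$, summing over discs with one positive corner other than the bigon.

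A disc in a tree whose only positive corner is $p_a$ has no corner $b$, so it is a leaf. A tree with one unpaired positive corner is therefore a single disc with leaves at its corners $b$. This gives $\partial'q_i=\psi\partial q_i$.

A tree with two unpaired positive corners contains exactly one disc with two positive corners. The tree is built from that disc by the two substitutions above, so $H_2'=\psi H_2$. Finally, $\psi$ kills the four elements $e_R$ at $a$ and $b$, so $S'=\psi S$.

**Step 2: $(A,\partial)$ is a stabilization of $(A',\partial')$ in suitable generators.**

Replace $b$ by $b'=\partial a$, and order the $q_i$ by length. We construct $q_i'\equiv q_i$ modulo the ideal $(a)$ such that the algebra map $\jmath:q_i\mapsto q_i'$, $t\mapsto t$ is a chain map $A'\to A$.

Suppose this is done for $j<i$. The subalgebra $C$ generated by $t^{\pm1}$, $a$, $b'$ and these $q_j'$ is a stabilization. It contains $\partial q_i$: if $b$ occurs there, then the chords of $w$ are shorter than $q_i$, so $b\in C$.

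The cycle $r=\partial q_i-\jmath\partial'q_i\in C$ is killed by $\psi$. So $r=\sum_{k>0}r_k$, where $r_k$ has $k$ letters from $\{a,b'\}$. By (2), we may take
$$q_i'=q_i-\sum_{k>0}\tfrac1k\,hr_k.$$
All these changes have the form $q\mapsto\pm q+w$ of (T1), and they preserve the weight filtration.

Let $p_s'$ be the momenta of the new generators, so that $\sum\operatorname{tr}(p_s'\,\mathrm ds')=\sum\operatorname{tr}(p_s\,\mathrm ds)$. Comparing coefficients gives $p_b\equiv\eta p_b'$ modulo $(a)$, and $p_s\equiv p_s'$ modulo $(a,p_b')$ for $s=q_i,t$. Also $p_a'=\pm\partial p_b'$. So in the new generators, $\psi$ simply sets $a,b',p_a',p_b'$ to zero.

**Step 3: the brackets.**

Work in the new generators, and extend $B_{\Lambda'}$ by zero on $a,b'$. Then $Z=B_\Lambda-B_{\Lambda'}$ is filtered and $DZ=0$.

Decompose brackets, through their values on pairs of generators, into types $(m,k)$. Here $m$ is the number of entries in $\{a,b'\}$, and $k$ is the number of such letters in the value. By Steps 1 and 2 and by (12), $Z_{0,0}=0$.

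Define $h_*B$ by $(h_*B)_s(s')=h(B_s(s'))$. The same formula then holds for all entries in $\jmath A'+\mathbb Qa+\mathbb Qb'$, because $h$ kills $\jmath A'$. That subspace is preserved by $\partial$. So (2) gives, on brackets of type $(m,k)$,
$$[D,h_*]=k,\qquad[D,L_h]=L_{[\partial,h]}=k-m.$$
Both operators commute with $D$, so each $Z_{m,k}$ is a cycle. Therefore $Z=DK$, where
$$K=\sum_{k>0}\sum_m\tfrac1k\,h_*Z_{m,k}-\sum_{m>0}\tfrac1m\,L_hZ_{m,0}.$$
This bracket is filtered, because $h$ preserves weights.

By Proposition 2, $(\partial,B_\Lambda,\mu_{B_\Lambda})$ is tame isomorphic to a stabilization of $(\partial',B_{\Lambda'},\mu_{B_{\Lambda'}})$. This completes the proof of stable tame equivalence. The statement about homology follows from §2.1. ∎
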